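\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Global stability and optimal decay rate of the composite wave of rarefaction wave and contact wave in viscoelasticity with non-convex stress}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-dimensional viscoelastic system whose stress is linear on an interval, convex on one side of it and concave on the other. Guo, Hou, Qiu and Xu proved that a weak contact wave attached to a weak rarefaction wave is stable under small $H^1$ perturbations. For their stress law we prove stability under \emph{all} $H^1$ perturbations, and we replace the smallness of the wave by an explicit inequality that does not involve the initial data. Waves violating this inequality are shown to attract perturbations of any prescribed size once they are sufficiently spread out. For the stress law with the opposite convexity, stability holds for all strengths and all perturbations. In each case the uniform convergence rate is $o(t^{-1/4})$, and this rate cannot be improved for $H^1$ data.
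\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The viscoelastic system}

We consider the Cauchy problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
&v_t-u_x=0,\qquad u_t-\sigma(v)_x=\mu u_{xx},\qquad x\in\R,\ t>0,\\
&(v,u)(x,0)=(v_0,u_0)(x)\to(v_\pm,u_\pm)\quad\text{as }x\to\pm\infty,
\end{aligned}\right.
\end{equation}
for the strain $v$ and the velocity $u$ of a bar with constant viscosity $\mu>0$. Liu \cite{Liu} obtained this model as an approximation of viscoelasticity with fading memory. Throughout the paper $\sigma\in C^1(\R)$,
\[
\sigma(v)=bv\quad\text{for }|v|\le a\qquad(a,b>0),
\]
and $\sigma$ is $C^2$ on each of the half-lines $(-\infty,-a]$ and $[a,\infty)$. We treat two classes of materials.
\begin{itemize}
\item \textbf{Case I} (the stress law of \cite{GHQX}): $\sigma''>0$ on $[a,\infty)$ and $\sigma''<0$ on $(-\infty,-a]$. No growth condition is imposed.
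\item \textbf{Case II} (the tangent modulus decreases beyond the elastic range): $\sigma''<0$ on $[a,\infty)$, $\sigma''>0$ on $(-\infty,-a]$, and $\inf\sigma'>0$.
\end{itemize}
In both cases one characteristic field can carry a contact discontinuity together with a rarefaction fan, and the two never separate.

\subsection{Earlier work on wave propagation}

For a genuinely nonlinear gas, Matsumura--Nishihara proved the stability of rarefaction waves, first for small data \cite{MN1} and then globally \cite{MN2}. Huang--Li--Matsumura \cite{HLM} treated a viscous contact wave combined with rarefaction waves of other families. For \eqref{eq} with non-convex stress, shock profiles were studied by Kawashima--Matsumura \cite{KM} and Matsumura--Mei \cite{MM}. Recently Huang--Wang--Zhang \cite{HWZ} treated a shock and a rarefaction wave of different families for a cubic stress.

A contact wave and a rarefaction wave of the same family were studied by Matsumura--Yoshida \cite{MY} for scalar equations, and decay rates were given by Yoshida \cite{Y}. For the Jin--Xin relaxation of a scalar law, He--Huang--Wang--Xu \cite{HHWX} obtained the rate $t^{-1/3+\delta}$ for large integrable perturbations. These models obey a comparison principle, which \eqref{eq} lacks. The closest work to ours is that of Guo--Hou--Qiu--Xu \cite{GHQX}. In Case I they proved uniform convergence to the composite wave, without a rate, when both $|v_+-v_-|$ and the $H^1$ norm of the perturbation are small.

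Concerning rates for systems without an integrability assumption, He--Huang--Liu--Xu \cite{HHLX} recently obtained $t^{-1/8}$ in $L^4$ and $t^{-1/6}$ in $L^\infty$ for small $H^2$ perturbations of a weak rarefaction wave of the isentropic Navier--Stokes equations.

\subsection{Large perturbations: difficulties and ideas}

\noindent\textbf{Rough version of the main result.} The composite wave attracts every $H^1$ perturbation at the optimal rate $o(t^{-1/4})$. This holds for all strengths in Case II, and in the explicit range \eqref{H} in Case I.

\medskip
There are three difficulties.
\begin{itemize}
\item \emph{The loss of convexity.} The relative energy \cite{Da} around a profile $s$ produces the term $\sigma(v)-\sigma(s)-\sigma'(s)(v-s)$. It has the wrong sign when a large solution enters the concave region. In Case I we add to the energy a multiple of the relative form of the conserved density $uv$. In Case II we weight the energy itself. The multipliers solve linear differential equations, chosen so that the total first-order term has a sign for \emph{every} $v\in\R$. They also control the critical terms of a strong contact wave, so the heat kernel inequalities of \cite{HLM,GHQX} are not needed. Weights depending on the profile are familiar from shock stability \cite{Go,KM,MM,KV}. Our underlying energy is the mean of the usual one and the one for the effective velocity, as in \cite{Ka,BDZ}.

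\item \emph{The interaction of the two waves.} We use one monotone solution of a scalar viscous conservation law as the profile, as Hattori--Nishihara \cite{HN} did for the Burgers rarefaction wave. The interaction estimates then follow from the entropy and the Fisher information of its derivative, in the spirit of Nash \cite{Na}.

\item \emph{The decay rate.} We prove an approximate maximum principle for the relative Riemann invariants. It combines a De Giorgi truncation with the leading term of Lax's expansion of entropies \cite{Lax}. Higher powers of relative Riemann invariants are also used in \cite{HHLX}.
\end{itemize}

Section \ref{s2} constructs the waves and states the theorems. Section \ref{s3} estimates the interaction, Section \ref{s4} proves stability, and Section \ref{s5} treats the rate. We write $\|\cdot\|_p$ for the norm of $L^p(\R)$ and $\|\cdot\|=\|\cdot\|_2$. Unmarked integrals are over $x\in\R$, and $C,c_0$ are positive constants.

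\section{The construction of the composite wave and the main results}\label{s2}

\subsection{The Riemann solution}

Set
\[
\nu=\frac\mu2,\qquad\beta=\sqrt b,\qquad\lambda=\sqrt{\sigma'},\qquad\Lambda(v)=\int_{v_-}^v\lambda(r)\,dr.
\]
We assume
\begin{equation}\label{far}
u_+=u_--\Lambda(v_+),\qquad
\begin{cases}-a<v_-<a<v_+&\text{in Case I},\\ v_-<-a<v_+<a&\text{in Case II}.\end{cases}
\end{equation}
Let $v_*=a$ in Case I and $v_*=-a$ in Case II. This point cuts $[v_-,v_+]$ into two closed intervals: $\cC\subset[-a,a]$, on which $\lambda=\beta$, and $\cR$, on which $\lambda'\ge c_0$. The inviscid Riemann solution consists of a 2-contact discontinuity across $\cC$ and a 2-rarefaction wave across $\cR$, joined along $x=\beta t$. In Case I, \eqref{far} is the relation between the end states used in the construction of \cite[Section 2.2]{GHQX}. As there, we assume $\sigma\in C^3(\cR)$.

\subsection{Two approximate profiles}

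Write $\cC=[p_-,p_+]$ and $\cR=[r_-,r_+]$. Let $w$ solve $w_t+ww_x=0$ with
\[
w(x,0)=\tfrac12(\lambda(r_+)+\lambda(r_-))+\tfrac12(\lambda(r_+)-\lambda(r_-))\tanh x.
\]
The smooth rarefaction wave and the viscous contact wave are
\[
v^r=(\lambda|_{\cR})^{-1}(w),\qquad
v^c=p_-+\frac{p_+-p_-}{\sqrt\pi}\int_{-\infty}^{(x-\beta t)/\sqrt{4\nu(1+t)}}e^{-y^2}dy.
\]
Their superposition $\hat U=(\hat v,\hat u)$ is
\begin{equation}\label{hat}
\hat v=v^c+v^r-v_*,\qquad\hat u=u_--\Lambda(v^c)-\Lambda(v^r)+\Lambda(v_*).
\end{equation}
The wave in \cite{GHQX} contains an additional multiple of $v^c_x$. That term belongs to $H^1$ and is $O(t^{-1/2})$ in $L^\infty$, so it affects none of our statements.

For the energy estimates we use a second profile. Let $s$ be the bounded solution of
\begin{equation}\label{s}
s_t+\lambda(s)s_x=\nu s_{xx},\qquad s(x,0)=\tfrac12(v_++v_-)+\tfrac12(v_+-v_-)\tanh x.
\end{equation}
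Put $\rho=s_x$, $\bar u=u_--\Lambda(s)+\nu\rho$ and $\bar U=(s,\bar u)$. A direct computation gives
\begin{equation}\label{bar}
s_t-\bar u_x=0,\qquad\bar u_t-\sigma(s)_x-\mu\bar u_{xx}=-f,\qquad f:=\nu^2\rho_{xx}-\nu\lambda'(s)\rho^2.
\end{equation}
Note that $\bar U(0)-\hat U(0)\in H^1$. By a solution we mean a pair $U=(v,u)$ such that $U-\bar U$ is continuous in time with values in $H^1$, and $u-\bar u\in L^2_tH^2_x$ on bounded time intervals.

\subsection{Main results}

In Case I let $v_\infty=\sup\{y\ge a:\sigma'(y)<\sigma'(-\infty)\}\in(a,\infty]$.

\begin{Thm}\label{mt}
Assume \eqref{far}, and let $(v_0,u_0)-\hat U(0)\in H^1(\R)$ be of arbitrary size. Then \eqref{eq} has a unique global solution. Suppose further that we are in Case II, or in Case I with
\begin{equation}\label{H}
\int_a^{\min\{v_+,v_\infty\}}\Big(\sqrt{\sigma'(r)}-\sqrt b\Big)dr<2\sqrt b\,(v_-+a).
\end{equation}
Then $\|(U-\bar U)(t)\|_{H^1}$ is bounded, and
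\begin{equation}\label{rate}
\lim_{t\to\infty}t^{1/4}\sup_{x\in\R}|(v-\hat v,u-\hat u)(x,t)|=0.
\end{equation}
\end{Thm}

\begin{Thm}\label{wide}
In Case I assume only \eqref{far}. For every $M>0$ there is $T_M$ with the following property. If $T\ge T_M$ and data are prescribed at time $T$ with $\|U(T)-\bar U(T)\|_{H^1}\le M$, then the solution satisfies \eqref{rate}. In particular, every solution of \eqref{eq} satisfies either \eqref{rate} or $\|(U-\bar U)(t)\|_{H^1}\to\infty$.
\end{Thm}

\begin{Thm}\label{opt}
Assume \eqref{far}, and \eqref{H} in Case I. For every positive function $\gamma(t)\to0$ there are initial data, arbitrarily close to $\bar U(0)$ in $H^1$, such that
\[
\limsup_{t\to\infty}\frac{t^{1/4}}{\gamma(t)}\|(U-\hat U)(t)\|_\infty=\infty.
\]
\end{Thm}

\begin{Rem}
As $\delta=v_+-v_-\to0$, the left side of \eqref{H} is $O(\delta^2)$ and the right side tends to $4a\sqrt b$. Thus Theorem \ref{mt} contains the main theorem of \cite{GHQX}. Condition \eqref{H} also admits large waves. For example, it holds whenever $v_+-v_-\le2a$ and $\sigma'(v_+)\le9b$.
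\end{Rem}

\begin{Rem}
We have not been able to decide whether \eqref{H} can be dropped from Theorem \ref{mt}. It is used once, to keep the multiplier $c$ in \eqref{c} below the smallest sound speed $\beta$.
\end{Rem}

\section{The interaction of the two waves}\label{s3}

Put $\omega(t)=(1+t)^{-1}\log(2+t)$.

\begin{Lem}\label{prof}
We have $v_-<s<v_+$, $\rho>0$ and $|\rho_x|+|s_t|\le C\rho$. Moreover,
\begin{gather}
\int\frac{\rho_x^2}{\rho}+\int_{\{s\in\cR\}}\rho^2\le C\omega,\label{p1}\\
\rho^2\le C\big(\omega\dist(s,\cR)+\omega^{4/3}\big),\qquad\|\rho\|^2\le C\omega^{1/2},\qquad\|\rho_x\|^2\le C\omega^{3/2},\label{p2}\\
\int_T^\infty\big(\|\rho_x\|^2+\|\rho\|_4^4\big)dt\le C(1+T)^{-1/2},\qquad\int_T^\infty\|f\|^2dt\le C(1+T)^{-3/4}.\label{p3}
\end{gather}
\end{Lem}

\begin{proof}
Approximate $\lambda$ uniformly on $[v_-,v_+]$ by smooth functions whose derivatives lie between $c_0\mathbf 1_{\cR}$ and $C$. The bounds below on $\rho,\rho_x,\rho_{xx}$ are uniform in the approximation and pass to the limit by lower semicontinuity. So we may take $\lambda$ smooth.

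\emph{Step 1.} Both $\rho$ and $s_t$ solve $y_t+(\lambda(s)y)_x=\nu y_{xx}$. Initially $\rho>0$ and $|s_t|\le C\rho$, and comparison preserves these inequalities. Hence $\nu|\rho_x|=|s_t+\lambda\rho|\le C\rho$; this also keeps $\rho$ positive in the limit. Since $\rho_t+\lambda\rho_x-\nu\rho_{xx}\le0$, we have $\rho\le Ce^{Ct-|x|}$, which justifies the integrations by parts below.

The quotient $\xi=s_t/\rho=\nu\rho_x/\rho-\lambda$ satisfies $\xi_t+(\lambda-2\nu\rho_x/\rho)\xi_x=\nu\xi_{xx}$. Therefore $\frac{d}{dt}\int\rho\xi^2=-2\nu\int\rho\xi_x^2\le0$. On the other hand,
\[
\int\rho\xi^2=\nu J+\int_{v_-}^{v_+}\lambda(r)^2dr,\qquad J:=\nu\int\frac{\rho_x^2}\rho+2\int\lambda'\rho^2.
\]
Thus $J$ is nonincreasing. Next,
\[
\frac d{dt}\int\rho\log\rho=-\nu\int\frac{\rho_x^2}\rho-\int\lambda'\rho^2\le-\frac J2.
\]
The equation for $\rho$ gives $\int|x|\rho\le C(1+t)$. Apply $\rho\log\rho\ge\rho\log y+\rho-y$ with $y=(1+t)^{-1}e^{-|x|/(1+t)}$ to get $\int\rho\log\rho\ge-C\log(2+t)$. Hence $tJ(t)\le\int_0^tJ\,d\tau\le C\log(2+t)$. Together with $J\le J(0)$ this proves \eqref{p1}.

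\emph{Step 2.} By \eqref{p1} and the Cauchy--Schwarz inequality,
\[
|\rho(x,t)-\rho(y,t)|^2\le C\omega|s(x,t)-s(y,t)|.
\]
With $s$ as the variable, \eqref{p1} also gives $\int_{\cR}\rho\,ds\le C\omega$. So each subinterval of $\cR$ of length $c_0\omega^{1/3}$ contains a value of $s$ at which $\rho\le C\omega^{2/3}$. This proves the first bound in \eqref{p2}, and in particular $\|\rho\|_\infty\le C\omega^{1/2}$. The other two follow from $\|\rho\|_1=v_+-v_-$ and \eqref{p1}.

\emph{Step 3.} We have $\frac d{dt}\|\rho\|^2+2\nu\|\rho_x\|^2=-\int\lambda'\rho^3\le0$. Nash's inequality $\|\rho\|^6\le C\|\rho\|_1^4\|\rho_x\|^2$ then gives $\|\rho\|^2\le C(1+t)^{-1/2}$. Since $\|\rho\|_4^4\le C\|\rho\|_1^2\|\rho_x\|^2$, the first bound in \eqref{p3} follows. Finally,
\[
\frac d{dt}\|\rho_x\|^2+2\nu\|\rho_{xx}\|^2=-\int\lambda'\rho\rho_x^2+2\int\lambda'\rho^2\rho_{xx},\qquad\|\lambda'\rho^2\|^2\le C\|\rho\|_\infty^2J\le C\omega^2.
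\]
So $\int_T^\infty\|\rho_{xx}\|^2dt\le C\omega(T)^{3/2}+C\int_T^\infty\omega^2dt$, which gives the second bound.
\end{proof}

\begin{Lem}\label{comp}
$\|(\bar U-\hat U)(t)\|_\infty\le C(1+t)^{-3/10}\log^{3/2}(2+t)$.
\end{Lem}

\begin{proof}
We use the standard bounds (\cite{MN1}, \cite[Lemma 2.1]{GHQX})
\[
\|v^r_x\|_\infty+\|v^r_{xx}\|\le C(1+t)^{-1},\qquad|v^r(\beta t,t)-v_*|\le C(1+t)^{-1/2}.
\]
Let $\Pi=\Lambda(\hat v)-\Lambda(v^c)-\Lambda(v^r)+\Lambda(v_*)=\int_{v^r}^{\hat v}(\lambda-\beta)\,dr$. Since $\lambda=\beta$ on $\cC$,
\[
|\Pi|\le C|v^r-v_*|\min\{|v^r-v_*|,|v^c-v_*|\}.
\]
We have $|v^r-v_*|^2\le C\omega$ in the strip $|x-\beta t|^2\le4\nu(1+t)\log(2+t)$ and, by monotonicity, on one side of it. On the other side $|v^c-v_*|\le C(1+t)^{-1}$. Thus $|\Pi|\le C\omega$.

Now $\hat v_t+\Lambda(\hat v)_x-\nu\hat v_{xx}=(\Pi-\nu v^r_x)_x$. Hence $Z=\int_{-\infty}^x(s-\hat v)\,dy$ solves
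\[
Z_t+\frac{\Lambda(s)-\Lambda(\hat v)}{s-\hat v}Z_x-\nu Z_{xx}=\nu v^r_x-\Pi,
\]
and the maximum principle gives $\|Z\|_\infty\le C\log^2(2+t)$. By \eqref{p2}, $\|Z_{xxx}\|\le C\omega^{3/4}$. The inequality $\|Z_x\|_\infty\le C\|Z\|_\infty^{3/5}\|Z_{xxx}\|^{2/5}$ gives the claim for $s-\hat v$. For the velocity use $\bar u-\hat u=\Lambda(\hat v)-\Lambda(s)-\Pi+\nu\rho$.
\end{proof}

\section{Stability analysis}\label{s4}

From now on $\lambda$, $\lambda'$ and the multipliers are evaluated at $s$, unless another argument is shown. Put $(\phi,\psi)=U-\bar U$, $\chi=\psi-\nu\phi_x$ and
\begin{gather*}
\Delta=\sigma(v)-\sigma(s),\qquad R=R(v,s)=\Delta-\lambda^2\phi,\qquad R_v=\sigma'(v)-\sigma'(s),\\
\Phi=\int_s^v(\sigma(r)-\sigma(s))\,dr,\qquad D=\|(\phi_x,\psi_x)\|^2,\qquad n=\|(\phi,\psi)\|_\infty.
\end{gather*}
By \eqref{bar},
\begin{equation}\label{pert}
\phi_t=\psi_x,\qquad\psi_t=\Delta_x+2\nu\psi_{xx}+f,\qquad\chi_t=\Delta_x+\nu\psi_{xx}+f.
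\end{equation}
The map $\phi\mapsto\Delta_x$ is Lipschitz from bounded sets of $H^1$ to $L^2$. The usual contraction argument for the heat equation therefore gives a unique local solution, which continues as long as $\|(\phi,\psi)\|_{H^1}$ stays bounded.

\subsection{The energy identities}

Let $\mathcal E=\frac12\chi^2+\frac12\nu^2\phi_x^2+\Phi$. We use \eqref{pert} and the relations
\[
\Phi_t=\Delta\phi_t+Rs_t,\quad\Phi_x=\Delta\phi_x+R\rho,\quad\Delta_x=\lambda^2\phi_x+R_vv_x,\quad R_x=R_vv_x-\sigma''(s)\rho\phi.
\]
They give first $\mathcal E_t=(\psi\Delta+\nu\psi\psi_x)_x-\nu\psi_x^2-\nu\phi_x\Delta_x+Rs_t+\chi f$. Inserting $s_t=-\lambda\rho+\nu\rho_x$, we get
\begin{equation}\label{id1}
\begin{gathered}
\mathcal E_t=(\psi\Delta+\nu\psi\psi_x+\nu R\rho)_x-\lambda\rho R-\nu Q_0+\chi f,\\
Q_0:=\psi_x^2+\lambda^2\phi_x^2+R_vv_x^2-\sigma''(s)\rho^2\phi.
\end{gathered}
\end{equation}
In the same way,
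\begin{equation}\label{id2}
(\phi\chi)_t=\big(\tfrac12\psi^2+\phi\Delta-\Phi+\nu\phi\psi_x\big)_x+\rho R-2\nu\phi_x\psi_x+\phi f.
\end{equation}
We shall also use
\begin{equation}\label{alt}
\lambda^2\phi_x^2+R_vv_x^2=\sigma'(v)\phi_x^2+R_v(2\rho\phi_x+\rho^2).
\end{equation}
Finally, set $H=R_vv_x+f$. Multiplying the equation for $\psi$ by $-\psi_{xx}$ and using $|s_t|\le C\rho$ gives
\begin{equation}\label{H1}
\frac d{dt}\int(\psi_x^2+\lambda^2\phi_x^2)+2\nu\|\psi_{xx}\|^2\le C\|H\|^2+C\int_{\{s\in\cR\}}\rho\phi_x^2.
\end{equation}

\subsection{The multipliers}

\begin{Lem}\label{kap}
In Case I, for each small $\varepsilon>0$ there is a Lipschitz function $\kappa\ge0$ on $[v_-,v_+]$ such that
\[
\frac1\kappa=s+a-\varepsilon(a-s)\ \text{ on }\cC,\qquad\kappa\le\frac1{s+a}\ \text{ on }\cR,\qquad\kappa=0\ \text{ for }s\ge v_\infty,
\]
and, for all $s\in[v_-,v_+]$ and all $v\in\R$,
\begin{equation}\label{P1}
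P:=\int_s^v\big(1+\kappa(s)(r-s)\big)\big(\sigma'(r)-\sigma'(s)\big)dr\ge0.
\end{equation}
\end{Lem}

\begin{proof}
Call a number $\kappa\ge0$ admissible at $s$ if \eqref{P1} holds for all $v$. The admissible numbers form an interval, and only $v<s$ needs to be checked.

Let $s\in\cC$. Then $\sigma'(r)-\sigma'(s)$ is nonnegative and vanishes on $[-a,a]$. If $\kappa\ge1/(s+a)$, then $1+\kappa(r-s)\le0$ for $r\le-a$. So every such $\kappa$ is admissible.

Fix $s_1\in(a,v_+)$ with $\sigma'(s_1)\le\sigma'(-3a)$; then $s_1<v_\infty$. For $a<s\le s_1$ the number $1/(s+a)$ is admissible. Indeed, with this choice
\[
(s+a)P=\int_v^s(r+a)(\sigma'(s)-\sigma'(r))\,dr.
\]
The integrand can be negative only on $[-3a,-a]$, where it is at least $-|r+a|(\sigma'(s)-b)$. The resulting loss is at most $2a^2(\sigma'(s)-b)$, which equals the contribution of $[-a,a]$.

For $s\ge v_\infty$ the number $\kappa_*(s):=0$ is admissible, because $\sigma'(r)\le\sigma'(s)$ for $r\le s$. Now let $a<s<v_\infty$. The function $R(\cdot,s)$ is positive on $[-a,s)$, concave on $(-\infty,a]$, and tends to $-\infty$ at $-\infty$. So it has exactly one zero $k=k(s)<-a$, and $R_v>0$ on $(-\infty,k]$. Put $\kappa_*=1/(s-k)$. With this choice
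\[
P=\kappa_*\Big((v-k)R(v,s)+\int_v^sR(r,s)\,dr\Big)\ge0\qquad\text{for }k\le v\le s,
\]
and $\partial_vP=\kappa_*(v-k)R_v<0$ for $v<k$. Thus $\kappa_*$ is admissible.

Differentiating $R(k,s)=0$ gives $R_v(k,s)k'=\sigma''(s)(k-s)$. Concavity gives
\[
(s-k)R_v(k,s)\ge R(-a,s)\ge2a(\sigma'(s)-b).
\]
Hence $|\kappa_*'|\le\kappa_*^2+\sigma''(s)/[2a(\sigma'(s)-b)]$. If $v_\infty<\infty$, then $k\to-\infty$ as $s\uparrow v_\infty$, since $R(\cdot,v_\infty)>0$ on $(-\infty,-a]$. So $\kappa_*$ is locally Lipschitz on $(a,\infty)$. On $\cR$ take $\kappa=\vartheta/(s+a)+(1-\vartheta)\kappa_*$, where $0\le\vartheta\le1$ is smooth, equals $1$ near $a$, and vanishes for $s\ge s_1$.
\end{proof}

\emph{The multiplier in Case I.} Define $c(s)$ by
\begin{equation}\label{c}
c'=\kappa(\lambda-c),\qquad c(v_-)=-\beta+\varepsilon.
\end{equation}
Since $\lambda$ is nondecreasing, $\lambda-c>0$ and $c'\ge0$. Let $B=\beta-c$. On $\cC$ we have $B'=-\kappa B$, so $2aB(a)\to2\beta(v_-+a)$ as $\varepsilon\to0$. On $\cR$,
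\[
\big((s+a)B\big)'=B-(s+a)\kappa(\lambda-c)\ge\beta-\lambda,
\]
and $B$ is constant for $s\ge v_\infty$. Under \eqref{H} we can therefore fix $\varepsilon$ so that
\begin{equation}\label{cb}
\max_{[v_-,v_+]}|c|<\beta.
\end{equation}

\emph{The multiplier in Case II.} The function $\tilde\sigma(y)=-\sigma^{-1}(-y)$ belongs to Case I, with linear range $[-ab,ab]$. Apply Lemma \ref{kap} to it on $[-\sigma(v_+),-\sigma(v_-)]$, and call the result $\tilde\kappa$. Set $\kappa(s)=\lambda^2\tilde\kappa(-\sigma(s))$. Then $1/\kappa=a-s-\varepsilon(a+s)$ on $\cC$, and the substitution $y=-\sigma(r)$ in \eqref{P1} gives
\begin{equation}\label{P2}
P:=\int_s^v\Big(1-\kappa\,\frac{\sigma(r)-\sigma(s)}{\lambda^2}\Big)(\sigma'(r)-\sigma'(s))\,dr=R+\kappa\Big(\Phi-\frac{\Delta^2}{2\lambda^2}\Big)\ge0.
\end{equation}
We put $A(s)=\exp\int_{v_-}^s\kappa\,dr$. No restriction on the strength arises here.

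\subsection{The basic energy estimate}

Define
\[
E=\int(\mathcal E+c\phi\chi)\quad\text{in Case I},\qquad E=\int A\mathcal E\quad\text{in Case II}.
\]
In both cases $E\ge c_0(\|\phi\|_{H^1}^2+\|\psi\|^2)$. In Case I this follows from \eqref{cb} and $\Phi\ge b\phi^2/2$. Consequently $n^4\le CED$, and for every $\delta>0$
\begin{equation}\label{young}
\omega(n+n^2)\le\delta D+C_\delta\,\omega^{4/3}(1+E).
\end{equation}

\begin{Lem}\label{basic}
In Case II, and in Case I under \eqref{H}, there are $c_0>0$ and $m\in L^1(0,\infty)$, independent of the solution, such that
\begin{equation}\label{ene}
E'+c_0\Big(D+\int\rho P\Big)\le m(t)(1+E).
\end{equation}
\end{Lem}

\begin{proof}
\emph{Step 1: the identity in Case I.} Multiply \eqref{id2} by $c$, add \eqref{id1}, and integrate. Use $c_x=c'\rho$ and $c_t=c'(-\lambda\rho+\nu\rho_x)$, and integrate the term $\nu c'\rho_x\phi\psi$ by parts. With $z=\psi+\lambda\phi$ we obtain
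\begin{equation}\label{master}
E'+\int\rho\,\mathcal G+\nu\int Q=\mathcal I,
\end{equation}
where
\begin{align*}
\mathcal G&=(\lambda-c)R+c'\Big(\frac{z^2}2+\int_s^v(r-s)(\sigma'(r)-\sigma'(s))\,dr\Big),\\
Q&=Q_0+2c\phi_x\psi_x+c'\rho\big(2\phi\psi_x+(\psi-\lambda\phi)\phi_x\big)+c''\rho^2\phi\psi,\\
\mathcal I&=\int(\chi+c\phi)f-\nu^2\int c'\rho_x\phi\phi_x.
\end{align*}
This holds for every $c$ with Lipschitz derivative. For the choice \eqref{c} we have $\mathcal G=(\lambda-c)(P+\kappa z^2/2)$.

Write $\chi+c\phi=(\psi+c\phi)-\nu\phi_x$, and integrate $(\psi+c\phi)\rho_{xx}$ by parts. Lemma \ref{prof} and \eqref{young} give
\begin{equation}\label{I}
\begin{aligned}
|\mathcal I|&\le C\big(\omega+\|\rho\|\|\rho_x\|\big)n+C\big(\|f\|+(1+n)\|\rho_x\|\big)D^{1/2}\\
&\le\delta D+C_\delta\big(\omega^{4/3}+\|f\|^2\big)(1+E).
\end{aligned}
\end{equation}

\emph{Step 2: the form $Q$ in Case I.} If $R_v\ge0$, the left side of \eqref{alt} is at least $b\phi_x^2$. If $R_v<0$, then $|R_v|\le C|\phi|$, because $\sigma'$ is positive and locally Lipschitz. In that case we use the right side of \eqref{alt} and $\sigma'(v)\ge b$. By \eqref{cb} and Young's inequality, at every point
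\begin{equation}\label{crude}
Q\ge c_0(\phi_x^2+\psi_x^2)-C\rho^2(|\phi|+\phi^2+\psi^2).
\end{equation}
By \eqref{p1}, the integral of the last term over $\{s\in\cR\}$ is at most $C\omega(n+n^2)$, and \eqref{young} applies.

On $\cC$ we have $\kappa'=-(1+\varepsilon)\kappa^2$, so $c'=\kappa B$ and $c''=-(2+\varepsilon)\kappa^2B$. Substitute $\psi=z-\beta\phi$ and put $p=\phi_x-\kappa\rho\phi$. Then
\[
Q=z_x^2-2Bz_xp+2\beta Bp^2+\varepsilon\beta B\kappa^2\rho^2\phi^2+R_vv_x^2+\rho z(c'\phi_x+c''\rho\phi).
\]
Here $R_v\ge0$, and the form in $(z_x,p)$ is positive definite because $0<B<2\beta$. Hence
\[
Q\ge c_0(\phi_x^2+\psi_x^2+\rho^2\phi^2)-C\rho^2z^2\qquad\text{on }\{s\in\cC\}.
\]
Since $\|\rho\|_\infty\to0$, the last term is absorbed by $\rho\mathcal G$ for $t\ge t_*$, where $t_*$ does not depend on the solution. For $t\le t_*$ its integral is at most $CE$. This proves \eqref{ene} in Case I.

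\emph{Step 3: Case II.} Write $\mathcal E=(\frac12\psi^2+\Phi)-\nu\psi\phi_x+\nu^2\phi_x^2$. Multiply \eqref{id1} by $A$, and integrate the term $\nu A'\rho_x(\frac12\psi^2+\Phi)$ by parts. This gives \eqref{master} with $z=\psi+\Delta/\lambda$ and
\begin{align*}
\mathcal G&=A\lambda(P+\kappa z^2/2),\\
Q&=AQ_0+A'\rho\big(2\psi\psi_x+(\Delta-\lambda\psi)\phi_x+2\rho R\big)+A''\rho^2(\tfrac12\psi^2+\Phi),\\
\mathcal I&=\int A\chi f-\nu^2\int A'\rho_x\psi\phi_x+\nu^2\int A's_t\phi_x^2.
\end{align*}
The first two terms of $\mathcal I$ obey \eqref{I}. The third is at most $C\|\rho\|_\infty\|\phi_x\|^2$, hence at most $\delta D$ for large $t$ and at most $CE$ always. Since $c_0\le\sigma'\le b$, we have $|\Delta|+|R_v|\le C|\phi|$ and $|R|+\Phi\le C\phi^2$. So \eqref{crude} holds again. It takes care of bounded times and of the set $\{s\in\cR\}$.

On $\cC$ we have $A''=(2+\varepsilon)\kappa^2A$ and $\Delta-\beta\psi=2b\phi+2R-\beta z$. By \eqref{alt},
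\[
Q/A=(\psi_x+\kappa\rho\psi)^2+\sigma'(v)(\phi_x+\kappa\rho\phi)^2+\tfrac\varepsilon2\kappa^2\rho^2(\psi^2+b\phi^2)+Q_1,
\]
where
\[
\begin{aligned}
Q_1={}&R_v\big[2\rho(1-\kappa\phi)\phi_x+\rho^2(1-\kappa^2\phi^2)\big]+\kappa\rho\big[(2R-\beta z)\phi_x+2\rho R\big]\\
&+(2+\varepsilon)\kappa^2\rho^2\big(\Phi-\tfrac b2\phi^2\big).
\end{aligned}
\]
The terms preceding $Q_1$ are at least $c_0(\phi_x^2+\psi_x^2+\rho^2\phi^2)$. Note that $|R|\le b|\phi|$ and $|\Phi-\frac b2\phi^2|\le|\phi R|$, and that $\phi\ge a-v_+>0$ when $v>a$. Therefore
\[
|Q_1|\le\delta(\phi_x^2+\rho^2\phi^2)+C_\delta\rho^2(z^2+\Theta)+\rho^2|R_v|\mathbf 1_{\{v<-a\}},
\]
with $\Theta=R_v^2(1+\phi^2)+|R|(1+|\phi|)$.

We claim that $\Theta\le\delta'\phi^2+C_{\delta'}P$ for every $\delta'>0$, uniformly in $s\in\cC$. There are four ranges of $v$.
\begin{itemize}
\item If $|v|\le a$, then $\Theta=0$.
\item If $a<v\le a+\delta''$ with $\delta''$ small, then $\Theta\le C\delta''^2\le\delta'\phi^2$.
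\item If $-a-\delta''\le v<-a$, then $\Theta\le C(v+a)^2\le CR\le CP$.
\item If $|v|\ge a+\delta''$, then $\Theta\le C(1+\phi^2)\le C_{\delta''}P$. Indeed, the integrand in \eqref{P2} has the sign of $r-s$, and its modulus is at least $c_0(|r|-a)_+\min\{1,(|r|-a)_+\}$.
\end{itemize}
Choose $\delta$ and then $\delta'$ small. The resulting term $C\rho^2(z^2+P)$ is absorbed by $\rho\mathcal G$ after a time that does not depend on the solution.

It remains to treat the term supported in $\{v<-a\}$. There $R_v^2\le CP$ and $0\le s+a\le n$. Using $s$ as the variable and then \eqref{p2}, we find
\[
\int_{\{s\in\cC,\ v<-a\}}\rho^2|R_v|\le\delta\int\rho P+C_\delta\int_{\cC\cap[-a,n-a]}\rho^2\,ds\le\delta\int\rho P+C_\delta\,\omega(n+n^2).
\]
Now \eqref{young} completes the proof.
\end{proof}

\subsection{Global existence and convergence}

\emph{Global existence.} A bound for $E$ on a finite time interval bounds $v$ in $L^\infty$ and $H$ in $L^2_{t,x}$. By \eqref{H1} it then bounds the full $H^1$ norm. In Case II, Lemma \ref{basic} provides the bound for $E$.

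In Case I, without \eqref{H}, use \eqref{master} with $c=\varepsilon(s-v_-)$ and $\varepsilon$ so small that \eqref{cb} holds. Then
\[
\mathcal G\ge\int_s^v\big(\lambda-c+\varepsilon(r-s)\big)(\sigma'(r)-\sigma'(s))\,dr\ge-C\phi^2.
\]
For $v\ge s$ the integral is nonnegative. For $v<s$, use the Lipschitz bound for $\sigma'$ on the bounded range where the first factor is positive, and $\sigma'(r)>0$ elsewhere. With \eqref{I} and \eqref{crude} we get $E'\le C(1+\|f\|^2)(1+E)$. So the solution is global in all cases.

\emph{Uniform bounds.} Under the hypotheses of Lemma \ref{basic}, Gronwall's inequality gives
\begin{equation}\label{unif}
\sup_tE(t)+\int^\infty\Big(D+\int\rho P\Big)dt<\infty.
\end{equation}

In the setting of Theorem \ref{wide} take $c=0$. Then $Q=Q_0\ge\psi_x^2+b\phi_x^2$ on $\{s\in\cC\}$. Hence \eqref{master}, \eqref{I} and \eqref{crude} give
\[
E'+2c_0D+\int\lambda\rho R\le m(1+E),\qquad m\in L^1(0,\infty).
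\]
We have $E(T)\le C(M)$. Put $K=2(1+C(M))\exp\|m\|_{L^1}$. If $R<0$, then $v<-a$ and $|\phi|\ge v_-+a$. As long as $E\le K$, the strain is bounded, so
\[
\int\lambda\rho\max\{-R,0\}\le C(K)\|\rho\|_\infty\int\phi^6\le C'(K)\|\rho\|_\infty D.
\]
Choose $T_M$ so that $C'(K)\|\rho(t)\|_\infty\le c_0$ for $t\ge T_M$. Then Gronwall's inequality gives $E\le K/2$ as long as $E\le K$. By continuity this holds for all $t\ge T$, and \eqref{unif} follows with $P=\max\{R,0\}$.

\emph{Convergence.} From now on constants may depend on the solution. By \eqref{unif} and \eqref{p2}, the right side of \eqref{H1} is at most $C(D+\omega+\|f\|^2)$. Integrate from $\tau$ to $t$ and average over $\tau\in[t-1,t]$. This gives
\[
D(t)\le C\int_{t-1}^t(D+\omega+\|f\|^2)\,d\tau\to0,
\]
so $n(t)\to0$. For large $t$, the values of $v$ lie in a neighbourhood of $[v_-,v_+]$ on which $\sigma'$ is nondecreasing and Lipschitz. Then $R_v^2\le CR$ and $0\le R\le2P$. We have proved, for some $T_0$,
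\begin{equation}\label{known}
\sup_t\|(\phi,\psi)\|_{H^1}<\infty,\qquad n(t)\to0,\qquad\int_{T_0}^\infty\Big(D+\int\rho R_v^2\Big)dt<\infty.
\end{equation}

\section{The decay rate}\label{s5}

\subsection{The upper bound}

\begin{Lem}\label{iter}
Assume \eqref{known}, and put $h=h(T)=T^{-1/4}+\sup_{t\ge T}n(t)$. Then $\sup_{t\ge2T}n(t)=o(h)$ as $T\to\infty$.
\end{Lem}

\begin{proof}
Fix $t_1\ge2T$. All constants and all $o(\cdot)$ terms below are uniform in $t_1$. Since $h^{-4}\le T$ and $\int_T^\infty D\,dt=o(1)$, there is $t_0\in[t_1-h^{-4},t_1]$ with $D(t_0)=o(h^4)$. In particular $n(t_0)=o(h)$. We work on $[t_0,t_1]$; all time integrals and suprema refer to this interval.

Let $\cN=\{\dist(s,\cR)\le Kh\}$, with $K$ a large constant. Outside $\cN$, all strains that occur below lie in the linear range. Since $\omega\le CT^{-19/20}\le Ch^{19/5}$, Lemma \ref{prof} gives
\begin{equation}\label{N}
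\|\rho\|_\infty+\|\rho_x\|=o(h),\qquad\rho\le Ch^{12/5}\ \text{ on }\cN,\qquad\int_{\cN}\rho^2dx\le Ch^{17/5}.
\end{equation}

\emph{Step 1: derivative bounds.} The function $R_v$ is $O(h)$ and vanishes outside $\cN$. Hence $\|R_vv_x\|^2\le Ch^2(D+\int\rho R_v^2)$. By \eqref{known}, \eqref{p3} and \eqref{H1},
\begin{equation}\label{d1}
\sup D+\int\big(\|H\|^2+\|\psi_{xx}\|^2\big)dt=o(h^2).
\end{equation}
Fix a smooth $j\ge0$ supported in $[-1,1]$ with $\int j=1$. A tilde now denotes convolution with $j$ in $x$. From \eqref{pert},
\[
\frac d{dt}\int\tilde\psi_x\tilde\phi_{xx}=\int\tilde\phi_{xx}\,j'*(\lambda^2\phi_x+H+2\nu\psi_{xx})-\|\tilde\psi_{xx}\|^2.
\]
Here $|\int\tilde\psi_x\tilde\phi_{xx}|\le CD$. Also $\|j'*(\lambda^2\phi_x)-\lambda^2\tilde\phi_{xx}\|\le Ch^2\|\phi_x\|$, by \eqref{N}. Therefore $\int\|\tilde\phi_{xx}\|^2dt=o(h^2)$. The inequalities $\|y_x\|_4^4\le9\|y\|_\infty^2\|y_{xx}\|^2$ and $|\tilde\phi_{xx}|\le Ch$ then give
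\[
\iint(\tilde\phi_x^4+\tilde\chi_x^4)\,dx\,dt\le Ch^4.
\]

Set $G=|\tilde\phi_x|+|\tilde\chi_x|+\rho\mathbf 1_{\cN}$, so that $G\le Ch$. In space-time norms, $\tilde\phi_x^2+\tilde\chi_x^2$ is $O(1)$ in $L^1$ and $O(h^2)$ in $L^2$. By \eqref{N}, $\rho^2\mathbf 1_{\cN}$ is $O(h^{-3/5})$ in $L^1$ and $O(h^{24/5})$ in $L^\infty$. Interpolation gives
\begin{equation}\label{G}
\|G^2\|_{L^{10/7}_{t,x}}\le Ch^{6/5}+Ch^{51/50}\le Ch.
\end{equation}

\emph{Step 2: Riemann invariants.} The functions $V=j*v$ and $W=j*(u-\nu v_x)-u_-=\tilde\chi-j*\Lambda(s)$ solve
\[
V_t-W_x=\nu V_{xx},\qquad W_t-\sigma(V)_x=\nu W_{xx}+g_x,\qquad g=\nu^2V_{xx}+j*\sigma(v)-\sigma(V).
\]
Taylor's formula gives $|j*\sigma(v)-\sigma(V)|(x)\le C\int_{x-1}^{x+1}v_y^2\,dy$. Thus, by Step 1 and \eqref{p3},
\begin{equation}\label{g}
\int\|g\|^2dt\le C\int\big(\|\tilde\phi_{xx}\|^2+\|\rho_x\|^2+D^2+\|\rho\|_4^4\big)dt\le Ch^2.
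\end{equation}
Put
\[
\theta=2\Lambda(s),\qquad z_1=\Lambda(V)+W,\qquad z_2=\Lambda(V)-W-\theta.
\]
Because $|\rho_x|\le C\rho$, the values of $\rho$ on an interval of length two are comparable. It follows that
\begin{gather*}
|z_i|\le C(|\tilde\phi|+|\tilde\chi|+\rho),\qquad|\tilde\phi|+|\tilde\chi|\le C(|z_1|+|z_2|+\rho),\\
|z_{ix}|\le C\big(|\tilde\phi_x|+|\tilde\chi_x|+h\rho\mathbf 1_{\cN}+|j*\rho-\rho|\big).
\end{gather*}
Let $D_z=\|z_{1x}\|^2+\|z_{2x}\|^2$ and $d=\max_i\|z_i(t_0)\|_\infty$. By \eqref{p3}, \eqref{N} and \eqref{d1},
\begin{equation}\label{z}
|z_i|\le Ch,\quad\|z_i\|\le C,\quad d=o(h),\quad\sup D_z=o(h^2),\quad\int D_z\,dt\le C.
\end{equation}
On $\cN$ we also have $|z_{ix}|+|\theta_x|+|V_x|\le CG$. With $\mathcal L=\partial_t-\nu\partial_x^2$, the equations become
\begin{equation}\label{zeq}
\begin{aligned}
\mathcal Lz_1&=\lambda(V)z_{1x}+g_x+O(G^2),\qquad\qquad\mathcal L\theta=-\lambda\theta_x+O(G^2),\\
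\mathcal Lz_2&=-\lambda(V)z_{2x}-(\lambda(V)-\lambda)\theta_x-g_x+O(G^2).
\end{aligned}
\end{equation}
The errors are linear combinations of $\lambda'(V)V_x^2$ and $\lambda'\rho^2$.

\emph{Step 3: truncated entropies.} Define $\ell$ by $\ell(2\Lambda(r))=\lambda(r)$. On the relevant range it is positive, Lipschitz and nondecreasing, and $\lambda(V)=\ell(z_1+z_2+\theta)$. Let $F(y)=(|y|-d)_+^{10}$ and
\[
\eta(z,\zeta)=\int_0^zF'(y)\,\ell(y+\zeta)^{-1/2}dy,\qquad q(z,\zeta)=\int_0^zF'(y)\,\ell(y+\zeta)^{1/2}dy.
\]
Both are comparable to $F(z)$. Moreover $q_z=\ell(z+\zeta)\eta_z$, $|\eta_\zeta|\le CF(z)$, and
\begin{equation}\label{cancel}
q_\zeta+\ell(z+\zeta)\eta_\zeta=\int_0^zF'(y)\frac{\ell'}{2\ell^{3/2}}(y+\zeta)\,\big[\ell(y+\zeta)-\ell(z+\zeta)\big]dy=O\big((|z|-d)_+^{11}\big).
\end{equation}
Write $\eta_i,q_i$ for the values at $(z_i,\zeta_i)$, where $\zeta_1=z_2+\theta$ and $\zeta_2=z_1+\theta$. Put $y_i=(|z_i|-d)_+$. An integration by parts shows that
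\[
\eta_\zeta=\eta_z-\int_0^zF''(y)\,\ell(y+\zeta)^{-1/2}dy.
\]
Hence, at $(z_i,\zeta_i)$,
\begin{equation}\label{hess}
\partial_x\eta_z=\lambda(V)^{-1/2}F''(z_i)z_{ix}+O(y_i^9G),\qquad\partial_x\eta_\zeta=O(y_i^9G).
\end{equation}

We now compute $\partial_t\eta_i$ from \eqref{zeq}. By \eqref{cancel}, the transport terms contribute
\[
\partial_xq_1+O\big(y_1^{11}(|z_{2x}|+\rho)\big)\quad\text{to }\partial_t\eta_1,\qquad-\partial_xq_2+O\big(y_2^{11}|z_{1x}|\big)+S\theta_x\quad\text{to }\partial_t\eta_2.
\]
Here, with $\lambda=\ell(\theta)$ held fixed in the differentiation,
\[
S=(\partial_\zeta-\partial_z)(q-\lambda\eta)=-\int_0^{z_2}F''(y)\,\frac{\ell(y+z_1+\theta)-\ell(\theta)}{\ell(y+z_1+\theta)^{1/2}}\,dy.
\]
Since $\ell$ is nondecreasing and Lipschitz, for either sign of $z_2$ we have
\[
S\le C\int_0^\infty F''(y)(|z_1|-y)_+\,dy=Cy_1^{10}.
\]
The viscous terms and the terms $g_x$ are integrated by parts and estimated by \eqref{hess}. Put
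\[
Y_i=\|(y_i^5)_x\|^2,\qquad\mathcal K=\sum_{i=1}^2\int\big(y_i^{11}|z_{3-i,x}|+y_i^8g^2+y_i^9G^2\big).
\]
As $\theta_x=2\lambda\rho>0$, we obtain
\begin{equation}\label{e2}
\frac d{dt}\int\eta_2+c_0Y_2\le C\int\rho y_1^{10}+C\mathcal K.
\end{equation}

For $\eta_1$ we use the weight $1+s-v_-$. Its derivatives produce the term $-\int\rho(\lambda\eta_1+q_1)$, and errors bounded by
\[
C\int\rho\big(y_1^9(|z_{1x}|+|g|)+y_1^{10}G\big)\le\delta Y_1+C\mathcal K+C_\delta h\int\rho y_1^{10}.
\]
Also $\rho y_1^{11}\le Ch\rho y_1^{10}$. Hence, for large $T$,
\begin{equation}\label{e1}
\frac d{dt}\int(1+s-v_-)\eta_1+c_0Y_1+c_0\int\rho y_1^{10}\le C\mathcal K.
\end{equation}

\emph{Step 4: conclusion.} Let $X=\int(y_1^{10}+y_2^{10})$ and $Y=Y_1+Y_2$, and define $N$ by $N^{10}=\sup X+\int Y\,dt$. The Gagliardo--Nirenberg inequalities for $y_i^5$ give
\[
\int y_i^{11}|z_{3-i,x}|\le\|y_i^5\|_\infty^2\|y_i\|D_z^{1/2}\le\delta Y+C_\delta D_zX,\qquad\|y_i\|_{L^{30}_{t,x}}\le CN.
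\]
Add a large multiple of \eqref{e1} to \eqref{e2}, and apply Gronwall's inequality with $X(t_0)=0$. By \eqref{G}, \eqref{g} and \eqref{z},
\[
N^{10}\le Ch^8\int\|g\|^2dt+CN^9\|G^2\|_{L^{10/7}_{t,x}}\le Ch^{10}+ChN^9.
\]
Thus $N\le Ch$, and $\|y_i\|_\infty^6\le CX^{1/2}D_z^{1/2}=o(h^6)$. Since $d=o(h)$, we get $\|z_i(t_1)\|_\infty=o(h)$. Finally,
\[
n\le C\big(\|z_1\|_\infty+\|z_2\|_\infty+\|\rho\|_\infty+D^{1/2}\big),
\]
so $n(t_1)=o(h)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{mt} and \ref{wide}]
Section \ref{s4} gives global existence and \eqref{known}. Put $\mathcal M(T)=T^{1/4}\sup_{t\ge T}n(t)$. Lemma \ref{iter} says that $\mathcal M(2T)\le o(1)(\mathcal M(T)+1)$. So $\mathcal M(2^k)\to0$, and hence $t^{1/4}n(t)\to0$. Lemma \ref{comp} now gives \eqref{rate}.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{opt}]
Take a smooth $\varphi\ge0$ with $\|\varphi\|=1$, supported in $[-2,-1]$ in Case I and in $[1,2]$ in Case II. Let $\epsilon_k=2^{-k}$. By Lemma \ref{comp} we can choose $T_k\ge k$ such that
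\[
\gamma(T_k)+T_k^{1/4}\|(\bar U-\hat U)(T_k)\|_\infty\le\epsilon_k^2.
\]
Put $L_k=T_k^{1/2}/\epsilon_k$ and $\varphi_k(x,t)=\varphi((x-\beta t)/L_k)$. For $\delta>0$ take
\[
\phi(x,0)=0,\qquad\psi(x,0)=-\delta\sum_{k\ge1}\epsilon_kL_k^{-1/2}\varphi_k(x,0).
\]
This perturbation has $H^1$ norm at most $C\delta$.

For large $k$, both $v$ and $s$ lie in $(-a,a)$ on the support of $\varphi_k$ for all $t\ge0$. For large times this follows from Theorem \ref{mt} and Lemma \ref{comp}, because $\hat v$ stays in a compact subset of $(-a,a)$ on that side of $x=\beta t$. For bounded times it follows from the uniform convergence to the far field.

On that support, \eqref{pert} shows that $p=\beta\phi-\psi$ satisfies $p_t+\beta p_x=-(2\nu\psi+\nu^2\rho)_{xx}$. Since $\|\psi\|+\|\rho\|\le C$,
\[
\int(p\varphi_k)(x,T_k)\,dx\ge\delta\epsilon_kL_k^{1/2}-CT_kL_k^{-3/2}=(\delta\epsilon_k-C\epsilon_k^2)L_k^{1/2}.
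\]
Dividing by $\|\varphi_k\|_1=L_k\|\varphi\|_1$ gives $n(T_k)\ge c_0\delta\epsilon_k^{3/2}T_k^{-1/4}$ for large $k$. Therefore
\[
\frac{T_k^{1/4}}{\gamma(T_k)}\|(U-\hat U)(T_k)\|_\infty\ge c_0\delta\epsilon_k^{-1/2}-1\to\infty.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDZ} D. Bresch, B. Desjardins, E. Zatorska, Two-velocity hydrodynamics in fluid mechanics: Part II, \emph{J. Math. Pures Appl.} 104 (2015), 801--836.
\bibitem{Da} C. M. Dafermos, The second law of thermodynamics and stability, \emph{Arch. Rational Mech. Anal.} 70 (1979), 167--179.
\bibitem{Go} J. Goodman, Nonlinear asymptotic stability of viscous shock profiles for conservation laws, \emph{Arch. Rational Mech. Anal.} 95 (1986), 325--344.
\bibitem{GHQX} Z. Guo, M. Hou, G. Qiu, L. Xu, Asymptotic stability of the composite wave of rarefaction wave and contact wave to nonlinear viscoelasticity model with non-convex flux, arXiv:2409.10125.
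\bibitem{HN} Y. Hattori, K. Nishihara, A note on the stability of the rarefaction wave of the Burgers equation, \emph{Japan J. Indust. Appl. Math.} 8 (1991), 85--96.
\bibitem{HHLX} M. He, F. Huang, L. Liu, L. Xu, Time-decay rates toward rarefaction waves for the one-dimensional isentropic compressible Navier--Stokes equations, arXiv:2611.01956.
\bibitem{HHWX} M. He, F. Huang, T. Wang, L. Xu, Decay rate toward the rarefaction wave and the viscous contact wave for Jin--Xin relaxation model, arXiv:2611.00969.
\bibitem{HLM} F. Huang, J. Li, A. Matsumura, Asymptotic stability of combination of viscous contact wave with rarefaction waves for one-dimensional compressible Navier--Stokes system, \emph{Arch. Ration. Mech. Anal.} 197 (2010), 89--116.
\bibitem{HWZ} F. Huang, Y. Wang, J. Zhang, Stability of composite waves consisting of a non-classical Liu shock and a rarefaction wave for a non-convex viscoelastic system, arXiv:2610.13151.
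\bibitem{Ka} Ya. I. Kanel', On a model system of equations of one-dimensional gas motion, \emph{Differential Equations} 4 (1968), 374--380.
\bibitem{KV} M.-J. Kang, A. Vasseur, Contraction property for large perturbations of shocks of the barotropic Navier--Stokes system, \emph{J. Eur. Math. Soc.} 23 (2021), 585--638.
\bibitem{KM} S. Kawashima, A. Matsumura, Stability of shock profiles in viscoelasticity with non-convex constitutive relations, \emph{Comm. Pure Appl. Math.} 47 (1994), 1547--1569.
\bibitem{Lax} P. D. Lax, Shock waves and entropy, in \emph{Contributions to Nonlinear Functional Analysis}, Academic Press, 1971, 603--634.
\bibitem{Liu} T.-P. Liu, Nonlinear waves for viscoelasticity with fading memory, \emph{J. Differential Equations} 76 (1988), 26--46.
\bibitem{MM} A. Matsumura, M. Mei, Nonlinear stability of viscous shock profile for a non-convex system of viscoelasticity, \emph{Osaka J. Math.} 34 (1997), 589--603.
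\bibitem{MN1} A. Matsumura, K. Nishihara, Asymptotics toward the rarefaction waves of the solutions of a one-dimensional model system for compressible viscous gas, \emph{Japan J. Appl. Math.} 3 (1986), 1--13.
\bibitem{MN2} A. Matsumura, K. Nishihara, Global stability of the rarefaction wave of a one-dimensional model system for compressible viscous gas, \emph{Comm. Math. Phys.} 144 (1992), 325--335.
\bibitem{MY} A. Matsumura, N. Yoshida, Asymptotic behavior of solutions to the Cauchy problem for the scalar viscous conservation law with partially linearly degenerate flux, \emph{SIAM J. Math. Anal.} 44 (2012), 2526--2544.
\bibitem{Na} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958), 931--954.
\bibitem{Y} N. Yoshida, Decay properties of solutions toward a multiwave pattern for the scalar viscous conservation law with partially linearly degenerate flux, \emph{Nonlinear Anal.} 96 (2014), 189--210.
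\end{thebibliography}

\end{document}
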